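\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Regularity for even order systems with antisymmetric potentials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamm and Rivi\`ere proved that weak solutions of a class of linear fourth order systems with an antisymmetric potential are continuous in four dimensions. We extend their theorem to every order $2k$ and every dimension $n\ge 2k$. If the potentials are small in the scale invariant Morrey norms, then every $W^{k,2}$ solution is H\"older continuous with any prescribed exponent below one. No growth condition on the potentials and no Morrey bound on the solution is needed. This answers questions of Struwe and of Guo and Xiang, and for $k=1$ it removes a hypothesis from the theorem of Rivi\`ere and Struwe. We also show that the fourth order conservation law persists for $n\ge5$, although in general there is no bounded gauge with bounded inverse.
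\end{abstract}

\section{Introduction}
Building on the work of Rivi\`ere \cite{Ri1} on second order systems in the plane, Lamm and Rivi\`ere \cite{LR} studied maps $u\in W^{2,2}(B_1,\R^m)$ on the unit ball of $\R^4$ which solve
\begin{equation}\label{LRs}
\Delta^2u=\Delta(V\cdot\nabla u)+\dv(w\nabla u)+W\cdot\nabla u .
\end{equation}
The potentials are matrix valued, with $V\in W^{1,2}$, $w\in L^2$ and $W=\nabla\omega+F$, where $\omega\in L^2$ is antisymmetric and $F\in L^2\cdot W^{1,2}$. Biharmonic maps are the main examples. Lamm and Rivi\`ere solved
\begin{equation}\label{AB}
\nabla\Delta A+\Delta A\,V-\nabla A\,w+AW=\curl B
\end{equation}
with $A$ uniformly close to $SO(m)$. They used $A$ and $B$ to put \eqref{LRs} in divergence form and concluded that $u$ is continuous. H\"older continuity was obtained later in \cite{GX1}, and every exponent below one in \cite{GXZ1}. The corresponding theory for systems of order $2k$ in dimension $2k$ is due to de Longueville and Gastel \cite{dLG}, with further developments in \cite{HL,GX2,GXZ2}.

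Less is known above the critical dimension. Struwe \cite{St} proved an $\ep$-regularity theorem for \eqref{LRs} when $n\ge5$, and Guo, Wang and Xiang \cite{GWX} sharpened it. Both papers assume that $\nabla u$ and $\nabla^2u$ are small in Morrey spaces and that the potentials are bounded pointwise in terms of these derivatives. Struwe asked for a version for general linear systems. Guo and Xiang \cite[Problem 1.2]{GX2} posed this problem for all $k\ge2$ and $n\ge2k$, and solved it for $n=2k$. Here we solve it in the whole range.

We first fix some notation. The order of the system is $2k$ and $n\ge 2k$. We put
\[
\|g\|_{p,s}=\sup_{x\in\R^n,\ r>0}r^{s-\frac np}\|g\|_{L^p(B_r(x))},\qquad \|g\|_{\M}=\|g\|_{2,k},
\]
where functions defined on $B_1$ are extended by zero. For $j\ge0$, the space $\M^j$ consists of the functions on $B_1$ whose derivatives up to order $j$ lie in the Morrey space $\M$. The space $\M^{-j}$ consists of the distributions $\sum_{|\gamma|\le j}\p^\gamma g_\gamma$ on $B_1$ with $g_\gamma\in\M$, and $\M\cdot\M^j$ consists of finite sums of products. These two spaces are normed by the infimum over all representations. If $n=2k$, then $\M=L^2$ and $\M^{\pm j}=W^{\pm j,2}(B_1)$. For fourth order systems we prove the following.

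\begin{theorem}\label{t1}
Let $k=2$, $n\ge4$ and $0<\lambda<1$. There are $\ep_0,C>0$, depending only on $n,m,\lambda$, with the following property. Suppose that $W=\Omega+F$, where $\Omega$ takes values in $so(m)\otimes\R^n$, and that
\begin{equation}\label{small4}
\|V\|_{\M^1}+\|w\|_{\M}+\|\Omega\|_{\M^{-1}}+\|F\|_{\M\cdot\M^1}\le\ep\le\ep_0 .
\end{equation}
Then every weak solution $u\in W^{2,2}(B_1,\R^m)$ of \eqref{LRs} belongs to $C^{0,\lambda}_{loc}(B_1)$, and
\[
\|u\|_{C^{0,\lambda}(B_{1/2})}\le C\|u\|_{W^{1,2}(B_1)} .
\]
\end{theorem}

For $n=4$ the smallness \eqref{small4} can always be achieved by rescaling, so the theorem of \cite{LR} is included.

To state the result for arbitrary order, let $I_tg=|\cdot|^{t-n}*g$ be the Riesz potential. For $0<b<k$ define
\begin{equation}\label{Kb}
\begin{aligned}
\HH_b&=\{I_{2k-b}(G^2):\ \|G\|_\M\le1\},\\
\|F\|_{\K_b}&=\|F\|_{\frac{2k}{2k-b},\,2k-b}+\sup_{H\in\HH_b}\|FH\|_{1,2k}.
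\end{aligned}
\end{equation}
We consider the system
\begin{equation}\label{sys}
\Delta^ku=\sum_{1\le|\alpha|\le2k-2}\p^\alpha(V_\alpha\cdot\nabla u)+\Big(\Omega+\sum_{|\gamma|\le k-2}\p^\gamma F_\gamma\Big)\cdot\nabla u+f\qquad\text{in }B_1,
\end{equation}
whose potentials take values in $\R^{m\times m}\otimes\R^n$. A product $(\p^\gamma g)\cdot\nabla u$ is defined, as usual, by integration by parts. Our main result is the next theorem.

\begin{theorem}\label{t2}
Let $k\ge2$, $n\ge2k$ and $0<\lambda<1$. There are $\ep_0,C>0$, depending only on $k,n,m,\lambda$, with the following property. Suppose that $\Omega$ takes values in $so(m)\otimes\R^n$, that $\|f\|_{1,2k-\lambda}<\infty$, and that
\begin{equation}\label{small}
\sum_\alpha\|V_\alpha\|_{\M^{|\alpha|+1-k}}+\|\Omega\|_{\M^{1-k}}+\sum_\gamma\|F_\gamma\|_{\K_{|\gamma|+1}}\le\ep\le\ep_0 .
\end{equation}
Then every weak solution $u\in W^{k,2}(B_1,\R^m)$ of \eqref{sys} belongs to $C^{0,\lambda}_{loc}(B_1)$, and
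\begin{equation}\label{est}
\|u\|_{C^{0,\lambda}(B_{1/2})}+\|1_{B_{1/2}}\nabla^ku\|_{2,k-\lambda}\le C\big(\|u\|_{W^{k-1,2}(B_1)}+\|f\|_{1,2k-\lambda}\big).
\end{equation}
\end{theorem}

\begin{remark}\label{r1}
For integers $1\le b\le k-1$ and $p=\frac{2k}{2k-b}$ we show in Section~\ref{morrey} that
\begin{equation}\label{incl}
\|gv\|_{\K_b}\le C\|g\|_\M\|v\|_{\M^b},\qquad
\|F\|_{\K_b}\le C\sup_{x,r}r^{\frac{2k-n}p}\|F\|_{L^{p,1}(B_r(x))}.
\end{equation}
By the first inequality, Theorem~\ref{t2} contains Theorem~\ref{t1} and the H\"older continuity results of \cite{St,GWX}. By the second, it covers the Lorentz space hypotheses of \cite{LR,dLG} and their Morrey analogues.
\end{remark}

\begin{remark}
Three scalar examples near the origin show that the theorem is sharp in the following respects. The first two are given for $n=2k$. Their potentials become small after rescaling, and they extend to $n>2k$ by adding dummy variables.

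(a) One cannot take $\lambda=1$. The function $u=x_1\log|x|$ solves $\Delta^ku=\Delta^{k-1}(V\cdot\nabla u)$ with $V=(\Delta u/\p_1u)e_1$. Since $|\nabla^jV|\le C|x|^{-1-j}|\log|x||^{-1}$, we have $V\in W^{k-1,2}$.

(b) Neither the antisymmetry of $\Omega$ nor the last term in \eqref{Kb} can be dropped. The function $u=\log\log\frac1{|x|}$ solves $\Delta^ku=F\cdot\nabla u$ with $|F|\le C|x|^{1-2k}|\log|x||^{-1}$, and so $F\in L^{\frac{2k}{2k-1}}\subset W^{1-k,2}$.

(c) Smallness cannot be dropped if $n>2k$. The function $u=\log|x|\in W^{k,2}$ solves the equation in (a) with $V=(n-2)x/|x|^2\in\M^{k-1}$.
\end{remark}

Taking the divergence of \eqref{AB} shows that the rows of $A$ solve the adjoint system. Our proof also rests on the adjoint system, but it uses no Coulomb gauge. We look for solutions in a space where the $L^\infty$ norm is replaced by
\begin{equation}\label{star}
\|\vp\|_*=\sup\{\|G\vp\|_{L^2(\R^n)}:\ \|G\|_\M\le1\}.
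\end{equation}
The two norms agree when $n=2k$. In every dimension, \eqref{star} is strong enough to make $\vp$ an admissible test function for a $W^{k,2}$ solution. The antisymmetric term is controlled by the maximum principle, an idea taken from Rivi\`ere's work on Schr\"odinger systems \cite{Ri2}. The other terms are controlled by a Wente type inequality for the norm \eqref{star}, which we prove in the appendix. The next theorem recovers the conservation law of \cite{LR} and shows that one has to leave the class of gauges used there.

\begin{theorem}\label{t3}
(i) Under the assumptions of Theorem~\ref{t1} there are $A\in W^{2,2}(B_1,\R^{m\times m})$ and $B\in L^2(B_1,\R^{m\times m}\otimes\wedge^2\R^n)$ which solve \eqref{AB}, with $\|A\|_*\le C$ and $\|A-\mathrm{id}\|_{W^{2,2}}\le C\ep$. Every $W^{2,2}$ solution of \eqref{LRs} satisfies $\dv[\mathcal J(A,u)-B\cdot\nabla u]=0$, where
\[
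\mathcal J(A,u)=\nabla(A\Delta u)-2\nabla A\,\Delta u+\Delta A\,\nabla u-Aw\nabla u+\nabla A\,(V\cdot\nabla u)-A\nabla(V\cdot\nabla u).
\]
(ii) Let $n\ge5$, $m=2$, $V=w=F=0$, and $\Omega=\nabla\omega$ with $\omega=\tau|x|^{-2}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $0<\tau<1$. Then $\|\Omega\|_{\M^{-1}}\le C\tau$, but every bounded solution $A$ of \eqref{AB} near the origin satisfies $A(x)\to0$ as $x\to0$.
\end{theorem}

In (i) we do not claim that $A$ is invertible, or that the conservation law implies the system.

As an application we consider extrinsic polyharmonic maps into a smooth closed submanifold $N\subset\R^m$. These are the critical points of $\int|\nabla^ku|^2$ with respect to variations in the target.

\begin{theorem}\label{t4}
Let $k\ge2$, $n\ge2k$ and $0<\lambda<1$. There is $\ep_0(k,n,N,\lambda)>0$ such that every weakly extrinsic polyharmonic map $u\in W^{k,2}(B_1,N)$ with $\sum_{j=1}^k\|\nabla^ju\|_{2k/j,\,j}\le\ep_0$ belongs to $C^{0,\lambda}_{loc}(B_1)$.
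\end{theorem}

Earlier regularity results of this kind treat the case $k=2$ \cite{Wa,St}, the case $n=2k$ \cite{GS}, and maps with additional integrability \cite{AP}.

In the last section we turn to second order systems.

\begin{theorem}\label{t5}
Let $k=1$, $n\ge3$ and $0<\lambda<1$. There is $\ep_0(n,m,\lambda)>0$ with the following property. If $\Omega$ takes values in $so(m)\otimes\R^n$, $\|\Omega\|_\M\le\ep_0$ and $\|f\|_{1,2-\lambda}<\infty$, then every weak solution $u\in W^{1,2}(B_1,\R^m)$ of
\begin{equation}\label{second}
-\Delta u=\Omega\cdot\nabla u+f
\end{equation}
belongs to $C^{0,\lambda}_{loc}(B_1)$ and satisfies \eqref{est}.
\end{theorem}

Rivi\`ere and Struwe \cite{RS} and Sharp \cite{Sh} assume in addition that $\nabla u\in\M$. Bayer \cite{Ba} makes no such assumption, but she requires $\Omega$ to lie in the smaller space $L^{n,2}$.

\section{Proof of Theorems \ref{t1}--\ref{t4}}
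The letter $C$ denotes constants which depend only on the parameters named in the theorems. We write $\|\cdot\|_2$ for the norm of $L^2(\R^n)$, and $D^{1,2}$ for the completion of $C_c^\infty(\R^n)$ under $\|\nabla\cdot\|_2$.

\subsection{The adjoint system}
\subsubsection{Some results on Morrey spaces}\label{morrey}
In this paragraph $k\ge1$. For $0<s\le2k$ we abbreviate $[g]_s=\|g\|_{2k/s,\,s}$, so that $[g]_k=\|g\|_\M$. H\"older's inequality gives $[gh]_{s+t}\le[g]_s[h]_t$. In particular $[g]_t\le C[g]_s$ if $t\ge s$ and $g$ is supported in $B_2$. Calder\'on--Zygmund operators are bounded on $\M$, see \cite{CF}.

By the theorem of Adams \cite{Ad} (see also \cite{CF}),
\begin{equation}\label{adams}
[I_tg]_{s-t}\le C[g]_s\qquad(0<t<s<2k).
\end{equation}
The weak type case $s=2k$ of the same theorem shows that every $H\in\HH_b$ satisfies
\begin{equation}\label{H}
\|H\|_{L^{2k/b,\infty}(B_r(x))}\le Cr^{\frac{(n-2k)b}{2k}},\qquad\text{hence}\quad\|H\|_{q,b}\le C(q)\quad\text{for }1\le q<\tfrac{2k}b .
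\end{equation}
Note that $2k/b>2$. We also use the Fefferman--Phong inequality (\cite{Fe} for $t=1$, \cite{SW} in general):
\begin{equation}\label{FP}
\|H\,I_tg\|_2\le C\|H\|_{p,t}\|g\|_2\qquad(t>0,\ 2<p\le n/t).
\end{equation}
If moreover $t<k$, then Olsen's inequality \cite{Ol} holds:
\begin{equation}\label{olsen}
\|H\,I_tG\|_\M\le C\|H\|_{p,t}\|G\|_\M .
\end{equation}
To see this on a ball $B_r(x)$, apply \eqref{FP} to $G1_{B_{2r}(x)}$ and note that the potential of the rest of $G$ is at most $Cr^{t-k}\|G\|_\M$ on $B_r(x)$.

Finally let $v\in\M^j$ and $0\le i<j\le k-1$. Sobolev's integral representation on the ball gives
\begin{equation}\label{rep}
|\nabla^iv|\le CI_{j-i}G\quad\text{in }B_1,\qquad G=\sum_{l\le j}|\nabla^lv| ,
\end{equation}
and therefore $[\nabla^iv]_{k-j+i}\le C\|v\|_{\M^j}$ by \eqref{adams}. For $v\in\M^b$ and $H\in\HH_b$, the estimates \eqref{H}, \eqref{olsen} and \eqref{rep} give $\|vH\|_\M\le C\|v\|_{\M^b}$. The first inequality in \eqref{incl} now follows from H\"older's inequality. The second follows from \eqref{H} and the duality of $L^{p,1}$ and $L^{2k/b,\infty}$.

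\subsubsection{Rewriting the system}
For the rest of Section 2 we have $k\ge2$. We consider bilinear forms
\[
\LL(u,\vp)=\langle\Delta^{k-1}u,\Delta\vp-\omega\vp\rangle-\sum_{|\alpha|\le k}\ \sum_{1\le|\beta|\le k-1}\int\p^\beta u\cdot c_{\alpha\beta}\,\p^\alpha\vp ,
\]
where $\langle\Delta^{k-1}u,y\rangle=(-1)^k\int\nabla^{k-2}\Delta u\cdot\nabla^{k-2}y$. For a coefficient $c_{\alpha\beta}$ we always write $a=|\alpha|$, $b=|\beta|$ and $s=2k-a-b$.

We call $\LL$ \emph{admissible of size $\ep$} if $\omega\in W^{k-2,2}(\R^n,so(m))$ has compact support, if
\[
[\nabla^j\omega]_{j+2}\le\ep\quad(0\le j\le k-2),\qquad[c_{\alpha\beta}]_s\le\ep,
\]
and if the following three conditions hold.
\begin{itemize}
\item[(I)] If $a=k$, then $|c_{\alpha\beta}|\le I_bG$ for some $G\ge0$ with $\|G\|_\M\le\ep$.
\item[(II)] If $1\le a\le k-1$, then $c_{\alpha\beta}=0$ unless $s\ge k$.
\item[(III)] If $a=0$, then $[c_{\alpha\beta}H]_{2k}\le\ep$ for all $H\in\HH_b$.
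\end{itemize}
The size does not change under the rescaling
\begin{equation}\label{scale}
\omega\mapsto r^2\omega(x+r\,\cdot),\qquad c_{\alpha\beta}\mapsto r^sc_{\alpha\beta}(x+r\,\cdot).
\end{equation}
We write \eqref{sys} as $Lu=f$. We fix $\kappa\in C_c^\infty(B_2)$ with $\kappa=1$ on $B_1$, and we let $\Gamma=c|x|^{2k-2-n}$ be the fundamental solution of $\Delta^{k-1}$.

\begin{lemma}\label{normal}
Under the assumptions of Theorem~\ref{t2} there is an admissible form of size $C\ep$ such that $\langle Lu,\vp\rangle=\LL(u,\vp)$ for all $u\in W^{k,2}(B_1)$ and $\vp\in C_c^\infty(B_1)$.
\end{lemma}

\begin{proof}
All expressions below are continuous in $u\in W^{k,2}(B_1)$; for those containing $F_\gamma$ this follows from \eqref{Ru} below, applied to $\nabla u$. We may therefore take $u$ smooth.

Write $\Omega=\sum_{|\gamma|\le k-1}\p^\gamma g_\gamma$ with $\|g_\gamma\|_\M\le2\ep$. Passing to antisymmetric parts, we may assume that the $g_\gamma$ are antisymmetric. Set $Z=\kappa\sum\p^\gamma(\Gamma*g_\gamma)$. Then $Z$ is antisymmetric and $\Delta^{k-1}Z=\Omega$ in $B_1$. The Calder\'on--Zygmund estimate gives $\|\nabla^jZ\|_\M\le C\ep$ for $j\le k-1$. By \eqref{adams}, $\omega=\dv Z$ satisfies the required bounds.

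Let $\equiv$ denote equality up to pairings of $\nabla u$ with terms of the form $\nabla^{2k-2-|\alpha|}Z\,\p^\alpha\vp$, where $1\le|\alpha|\le2k-2$. By antisymmetry and the Leibniz rule,
\begin{align*}
\langle\Omega\cdot\nabla u,\vp\rangle&=-\langle\nabla u,(\Delta^{k-1}Z)\vp\rangle\equiv-\langle\nabla u,\Delta^{k-1}(Z\vp)\rangle=\langle\Delta^{k-1}u,\dv(Z\vp)\rangle\\
&=\langle\Delta^{k-1}u,\omega\vp\rangle-\langle\nabla u,\nabla\Delta^{k-2}(Z\cdot\nabla\vp)\rangle\equiv\langle\Delta^{k-1}u,\omega\vp\rangle .
\end{align*}
Since $\nabla^{2k-2-|\alpha|}Z\in\M^{|\alpha|+1-k}$, the neglected terms can be included in the $V_\alpha$.

Next consider $\langle V_\alpha\cdot\nabla u,\p^\alpha\vp\rangle$ and put $j=|\alpha|+1-k$. If $j\ge1$, we move $j-1$ derivatives away from $\vp$. This gives terms $\int\nabla^bu\,\nabla^{j-b}V_\alpha\,\nabla^k\vp$ with $1\le b\le j$, which are of type (I) by \eqref{rep}. If $j\le0$, we write $V_\alpha=\sum_{|\gamma|\le-j}\p^\gamma h_\gamma$ and integrate by parts. This gives terms $\int\nabla^bu\,h_\gamma\nabla^a\vp$ with $a,b\ge1$ and $a+b\le k$. They are of type (II), because $[h_\gamma]_s\le C[h_\gamma]_k$.

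In the same way $\p^\gamma F_\gamma\cdot\nabla u$ gives terms $\int\nabla^bu\,F_\gamma\nabla^a\vp$ with $b\ge1$ and $a+b=|\gamma|+1\le k-1$. They are of type (II) if $a\ge1$ and of type (III) if $a=0$.
\end{proof}

Now let $\LL$ be any admissible form of size $\ep\le1$. The function
\[
R=1_{B_1}+\sum_{\alpha,\beta}|c_{\alpha\beta}/\ep|^{1/s}+\sum_{j=0}^{k-2}|\nabla^j\omega/\ep|^{1/(j+2)}
\]
satisfies $[R]_1\le C$, $|c_{\alpha\beta}|\le\ep R^s$ and $|\nabla^j\omega|\le\ep R^{j+2}$, and $R\ge1$ on $B_1$. By \eqref{FP},
\begin{equation}\label{Rt}
\|R^tI_tg\|_2\le C\|g\|_2\qquad(0<t<k).
\end{equation}
Applying this to an extension of $u$, we obtain
\begin{equation}\label{Ru}
\|R^{k-1-b}\nabla^bu\|_{L^2(B_1)}\le C\|u\|_{W^{k-1,2}(B_1)}\qquad(0\le b\le k-1).
\end{equation}

Our test functions belong to the Banach space $X$ of maps $\vp\in W^{k,2}_{loc}(\R^n,\R^m)$ with
\[
\|\vp\|_X=\|\nabla\vp\|_{W^{k-1,2}(\R^n)}+\|\vp\|_*<\infty .
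\]
For such maps,
\begin{align}
\|R^{k-a}\nabla^a\vp\|_2&\le C(\|\nabla^k\vp\|_2+\|\vp\|_*)\qquad(0\le a\le k),\label{Rphi}\\
\|\nabla^{k-2}(\omega\vp)\|_2+\|\omega\vp\|_{W^{k-2,2}(B_1)}&\le C\ep(\|\nabla^k\vp\|_2+\|\vp\|_*).\label{omphi}
\end{align}
For $a=0$, \eqref{Rphi} follows from the definition \eqref{star}. For $1\le a<k$ it follows from \eqref{Rt} and $|\nabla^a\vp|\le CI_{k-a}|\nabla^k\vp|$, and the term $\|\vp\|_*$ is not needed. The Leibniz rule then gives \eqref{omphi}.

Thus $\LL(u,\vp)$ is defined for $u\in W^{k,2}(B_1)$ and $\vp\in X$ whenever one of the two has compact support in $B_1$. The norm of $X$ is translation invariant, so the mollifications $\vp_\delta$ of $\vp$ are bounded in $X$. They converge almost everywhere together with their derivatives up to order $k$. Hence, for $0\le a\le k$ and $G\in\M$,
\begin{equation}\label{moll}
R^{k-a}\nabla^a\vp_\delta\rightharpoonup R^{k-a}\nabla^a\vp,\qquad G\vp_\delta\rightharpoonup G\vp\qquad\text{weakly in }L^2 .
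\end{equation}
In particular $\LL(u,\vp_\delta)\to\LL(u,\vp)$.

\subsubsection{Existence of adjoint solutions}
Let $\Y$ be the space of maps $y\in W^{k-2,2}(\R^n,\R^m)$ supported in $\overline{B_2}$ with
\[
\|y\|_\Y=\|y\|_{W^{k-2,2}}+\big\|I_2|y|\big\|_*<\infty .
\]
The next lemma is where antisymmetry is essential.

\begin{lemma}\label{schr}
If $\ep$ is small, then for each $y\in\Y$ the equation $\Delta\vp-\omega\vp=y$ has a unique solution $\vp=Sy\in D^{1,2}$, and $\|Sy\|_X\le C\|y\|_\Y$.
\end{lemma}

\begin{proof}
By \eqref{Rt} with $t=1$,
\begin{equation}\label{form}
\int|\omega||\vp||v|\le C\ep\|\nabla\vp\|_2\|\nabla v\|_2\qquad(\vp,v\in D^{1,2}).
\end{equation}
The Lax--Milgram theorem gives a unique solution, with $\|\nabla\vp\|_2\le C\|y\|_2$.

Suppose first that $\omega$ is smooth. Then $\Delta\vp$ belongs to $W^{k-2,2}$ and has compact support. Hence $\nabla\vp\in W^{k-1,2}(\R^n)$ and $\vp\to0$ at infinity. Since $\vp\cdot\omega\vp=0$, we have for $\eta>0$
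\[
\Delta\sqrt{|\vp|^2+\eta^2}\ge\frac{\vp\cdot\Delta\vp}{\sqrt{|\vp|^2+\eta^2}}\ge-|y| .
\]
Applying the maximum principle and letting $\eta\to0$, we get $|\vp|\le CI_2|y|$. Therefore $\|\vp\|_*\le C\|y\|_\Y$. By \eqref{omphi},
\[
\|\nabla^k\vp\|_2=\|\nabla^{k-2}\Delta\vp\|_2\le\|y\|_\Y+C\ep(\|\nabla^k\vp\|_2+\|\vp\|_*).
\]
Absorbing the term $C\ep\|\nabla^k\vp\|_2$ and interpolating the intermediate derivatives, we obtain the estimate.

In general we mollify $\omega$, which preserves its bounds and its antisymmetry. The corresponding solutions are bounded in $X$. A subsequence converges weakly in $D^{1,2}$, strongly in $L^2_{loc}$ and almost everywhere. The mollified potentials converge in $L^2$, so the limit is $Sy$. The estimate survives by lower semicontinuity and Fatou's lemma.
\end{proof}

For $1\le b=|\beta|\le k-1$ and $h\in L^1$ supported in $\overline{B_1}$ we set
\[
T_\beta h=(-1)^b\kappa\,(\p^\beta\Gamma*h).
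\]
For $j\le k-2$ we have $|\nabla^j\p^\beta\Gamma*h|\le CI_{2k-2-b-j}|h|$, and on $B_2$ this is at most $CI_{k-b}|h|$. Moreover $I_2I_{2k-2-b}=cI_{2k-b}$. Consequently
\begin{equation}\label{T}
\|T_\beta h\|_\Y\le C\big\|I_{k-b}|h|\big\|_2+C\big\|I_{2k-b}|h|\big\|_* .
\end{equation}
If the right hand side is finite, then
\begin{equation}\label{Tid}
\langle\Delta^{k-1}v,T_\beta h\rangle=\int\p^\beta v\cdot h
\end{equation}
for all $v\in W^{k,2}$ with compact support in $B_1$. This is clear for smooth $v$, and it extends by density because $|\p^\beta v|\le CI_{k-b}|\nabla^kv|$.

\begin{theorem}\label{adj}
Let $\LL$ be admissible of sufficiently small size $\ep$. Let $y\in\Y$, and let $\vp_0\in D^{1,2}$ solve $\Delta\vp_0=y$. Then there is $\vp\in X$ such that $\LL(v,\vp)=\langle\Delta^{k-1}v,y\rangle$ for all $v\in W^{k,2}$ with compact support in $B_1$, and
\[
\|\vp\|_X\le C\|y\|_\Y,\qquad\|\vp-\vp_0\|_{W^{k,2}(B_1)}\le C\ep\|y\|_\Y .
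\]
\end{theorem}

\begin{proof}
Put $K\vp=\sum_{\alpha,\beta}T_\beta(1_{B_1}c_{\alpha\beta}\p^\alpha\vp)$. We claim that
\begin{equation}\label{K}
\|K\vp\|_\Y\le C\ep\|\vp\|_X .
\end{equation}
We estimate the two terms in \eqref{T} for $h=1_{B_1}|c_{\alpha\beta}||\nabla^a\vp|$. For $0\le g\in L^2$, \eqref{Rt} and \eqref{Rphi} give
\[
\int g\,I_{k-b}h=\int h\,I_{k-b}g\le\ep\|R^{k-a}\nabla^a\vp\|_2\|R^{k-b}I_{k-b}g\|_2\le C\ep\|\vp\|_X\|g\|_2 .
\]
This controls the first term. In case (I), the second term is controlled by Lemma~\ref{wente}. In the other two cases we use Lemma~\ref{key}, so let $\psi\ge0$ and $H\in\HH_b$.

In case (II) we have $s-k+b=k-a<k$. By \eqref{H} and H\"older's inequality, $\|R^{s-k}H\|_{p,k-a}\le C$ for some $p$ with $2<p<\frac{2k}{k-a}$. Hence \eqref{FP} gives
\[
\int\psi hH\le C\ep\|R^k\psi\|_2\,\big\|R^{s-k}H\,I_{k-a}|\nabla^k\vp|\big\|_2\le C\ep\|\psi\|_*\|\vp\|_X .
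\]
In case (III) the function $G=(|c_{\alpha\beta}|H)^{1/2}$ satisfies $\|G\|_\M^2\le\ep$. Hence
\[
\int\psi hH\le\|G\psi\|_2\|G\vp\|_2\le\ep\|\psi\|_*\|\vp\|_* .
\]
This proves \eqref{K}.

By Lemma~\ref{schr} and \eqref{K}, the operator $SK$ has norm at most $\frac12$ on $X$ when $\ep$ is small. So there is $\vp\in X$ with $\vp=S(y+K\vp)$ and $\|\vp\|_X\le C\|y\|_\Y$. We have $\Delta\vp-\omega\vp=y+K\vp$, and \eqref{Tid} gives the asserted identity.

Finally, $\Delta(\vp-\vp_0)=\omega\vp+K\vp$. By \eqref{form}, \eqref{omphi} and \eqref{K}, both $\|\nabla(\vp-\vp_0)\|_2$ and $\|\nabla^k(\vp-\vp_0)\|_2$ are at most $C\ep\|y\|_\Y$. Since $\vp-\vp_0\in D^{1,2}$, the last estimate follows from Sobolev's inequality and interpolation.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}\label{main}
By Remark~\ref{r1} it suffices to prove Theorem~\ref{t2}. We begin at unit scale. Let $\LL$ be admissible of small size $\ep$. Let $u\in W^{k,2}(B_1)$ satisfy $\LL(u,\vp)=\int f\cdot\vp$ for all $\vp\in C_c^\infty(B_1)$, and assume that $\Phi:=[1_{B_1}f]_{2k}<\infty$. Since $1_{B_1}|f|^{1/2}\in\M$, we have
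\[
\int_{B_1}|f||\vp|\le\Phi\|\vp\|_* .
\]
By \eqref{moll}, the equation extends to all $\vp\in X$ with compact support in $B_1$.

Fix $\chi\in C_c^\infty(B_1,[0,1])$ with $\chi=1$ on $B_{1/2}$. We claim that for all $\vp\in X$
\begin{equation}\label{comm}
|\LL(\chi u,\vp)|\le C\|u\|_{W^{k-1,2}(B_1)}\big(\|\vp\|_{W^{k,2}(B_1\setminus B_{1/2})}+\ep\|\vp\|_X\big)+\Phi\|\vp\|_* .
\end{equation}
As $|\LL(u,\chi\vp)|\le\Phi\|\vp\|_*$, we only have to estimate $\LL(\chi u,\vp)-\LL(u,\chi\vp)$. This difference consists of three parts.

The first part is $\langle[\Delta^k,\chi]u,\vp\rangle$. The commutator has order $2k-1$, and its coefficients are supported in $B_1\setminus B_{1/2}$. Moving at most $k$ derivatives to $\vp$ gives the first term in \eqref{comm}.

The second part is $-\langle[\Delta^{k-1},\chi]u,\omega\vp\rangle$. This commutator has order $2k-3$, so the term is bounded by $C\|u\|_{W^{k-1,2}(B_1)}\|\omega\vp\|_{W^{k-2,2}(B_1)}$, and \eqref{omphi} applies.

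The third part comes from the $c_{\alpha\beta}$. It is bounded by a sum of integrals
\[
C\ep\int_{B_1}R^s|\nabla^{b'}u||\nabla^{a'}\vp|,\qquad a'\le a,\quad b'\le b,\quad a'+b'\le a+b-1 .
\]
On $B_1$ we have $R^s\le R^{k-1-b'}R^{k-a'}$, so \eqref{Ru} and \eqref{Rphi} apply. This proves \eqref{comm}.

Now let $0<\theta\le\frac14$ and $1\le|\beta|\le k-1$, and let $g$ be supported in $B_\theta$ with $\|g\|_2=1$. Put $y=T_\beta g$. By \eqref{T}, the dual of \eqref{Rt} and Lemma~\ref{wente}, we have $\|y\|_\Y\le C$. The $L^1$ norm of $y$ and its $C^k$ norm outside $B_{1/3}$ are at most $C\|g\|_{L^1}\le C\theta^{n/2}$. Hence $\|\vp_0\|_{W^{k,2}(B_1\setminus B_{1/2})}\le C\theta^{n/2}$.

Let $\vp$ be given by Theorem~\ref{adj}. By \eqref{Tid}, $\LL(\chi u,\vp)=\int\p^\beta u\cdot g$. We insert this in \eqref{comm} and take the supremum over $g$. The result is
\begin{equation}\label{decay}
\|\p^\beta u\|_{L^2(B_\theta)}\le C(\theta^{n/2}+\ep)\|u\|_{W^{k-1,2}(B_1)}+C\Phi .
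\end{equation}

If $u$ is bounded, we can also estimate its derivatives of order $k$. In this case $v=\chi u$ lies in $X$, with $\|v\|_X\le C(\|\nabla^kv\|_2+\|u\|_{L^\infty})$. By \eqref{Rphi} and \eqref{omphi},
\[
|\LL(v,v)|\ge\|\nabla^kv\|_2^2-C\ep\|v\|_X^2 .
\]
For small $\ep$, \eqref{comm} with $\vp=v$ and Young's inequality then give
\begin{equation}\label{cacc}
\|\nabla^ku\|_{L^2(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|u\|_{W^{k-1,2}(B_1)}+\Phi\big).
\end{equation}

Now let $u$ be as in Theorem~\ref{t2}. For $B_r(x)\subset B_1$ put
\[
E(x,r)=\sum_{b=1}^{k-1}r^{b-\frac n2}\|\nabla^bu\|_{L^2(B_r(x))}.
\]
The system does not change when a constant is added to $u$. By Lemma~\ref{normal} and \eqref{scale}, we may therefore apply \eqref{decay} to $u(x+r\,\cdot)$ minus its mean value, with $\Phi\le r^\lambda\|f\|_{1,2k-\lambda}$. Using Poincar\'e's inequality, we obtain
\[
E(x,\theta r)\le C_1(\theta+\ep\theta^{-n/2})E(x,r)+C_1\theta^{-n/2}r^\lambda\|f\|_{1,2k-\lambda},
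\]
with $C_1$ independent of $\theta$. Choose $\theta$ so that $2C_1\theta\le\theta^{(1+\lambda)/2}$, and then require $\ep_0\le\theta^{1+n/2}$. Iteration gives
\[
E(x,r)\le Cr^\lambda\big(\|u\|_{W^{k-1,2}(B_1)}+\|f\|_{1,2k-\lambda}\big)\qquad(x\in B_{3/4},\ r\le\tfrac14).
\]
By Morrey's Dirichlet growth theorem, $\|u\|_{C^{0,\lambda}(B_{5/8})}$ is bounded by the right hand side of \eqref{est}. The bound for $\nabla^ku$ follows by applying \eqref{cacc} to the same rescaled maps, with $x\in B_{1/2}$ and $r\le\frac18$. The iteration works near every point of $B_1$ with the same $\ep_0$, so $u\in C^{0,\lambda}_{loc}(B_1)$. \qed

\subsection{Proof of Theorem \ref{t3}}
(i) Apply Theorem~\ref{adj} to $y=(\Delta\kappa)e_i$ for $i=1,\dots,m$. Then $y=0$ and $\vp_0=e_i$ in $B_1$. The matrix $A$ whose rows are the resulting maps $\vp$ satisfies the stated estimates.

Let $J(A)$ denote the left hand side of \eqref{AB}. Enlarging $R$, we may assume that $|V|\le R$ and $|F|\le R^3$, and that $\nabla V$, $w$ and the functions $g_\gamma$ representing $\Omega$ are bounded by $R^2$. Then \eqref{Ru}, \eqref{Rphi} and \eqref{moll} show that $J(A)\in W^{-1,2}(B_1)$. They also show that the mollifications $A_\delta$ satisfy $J(A_\delta)\rightharpoonup J(A)$ in this space, and that $\mathcal J(A_\delta,v)\to\mathcal J(A,v)$ as distributions for every $v\in W^{2,2}(B_1)$.

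The product rule gives the identity of \cite[Section 2.1]{LR},
\begin{equation}\label{id}
\dv\mathcal J(A_\delta,v)=A_\delta\,Lv+J(A_\delta)\cdot\nabla v .
\end{equation}
For $v\in C_c^\infty(B_1)$ we integrate \eqref{id} and let $\delta\to0$. Since $\LL(v,\vp)=0$ for each row $\vp$ of $A$, we find $\dv J(A)=0$. By the Poincar\'e lemma in $W^{-1,2}(B_1)$, see \cite{CM}, there is $B\in L^2$ with $J(A)=\curl B$. Taking $v=u$ in \eqref{id}, we obtain in the limit
\[
\dv\mathcal J(A,u)=\curl B\cdot\nabla u=\dv(B\cdot\nabla u).
\]

(ii) We have $|x|^{-2}\in\M$ because $n>4$. Identify a row of $A$ with a complex valued function $z$. Away from the origin, the divergence of \eqref{AB} reads
\begin{equation}\label{euler}
\Delta^2z+i\tau\dv(z\nabla|x|^{-2})=0 .
\end{equation}
The coefficient of $z$ with respect to a spherical harmonic of degree $l$ solves an Euler equation in $r=|x|$. Its indicial polynomial is
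\[
p_l(\sigma)=(\sigma-l)(\sigma-l-2)(\sigma+l+n-2)(\sigma+l+n-4)-2i\tau(\sigma+n-4).
\]
We check that $p_l(it)\ne0$ for real $t$. If $l\ge1$ and $\sigma=it$, the first product has modulus at least $3|\sigma+n-4|$, which exceeds that of the last term. For $l=0$,
\[
p_0(\sigma)=(\sigma+n-4)\big(\sigma^3+(n-4)\sigma^2-2(n-2)\sigma-2i\tau\big).
\]
At $\sigma=it$ the second factor has real part $-(n-4)t^2$, and at $t=0$ it equals $-2i\tau$.

It follows that every coefficient of $z$, being bounded, tends to zero as $r\to0$. Equation \eqref{euler} is dilation invariant. By interior estimates, the functions $z(\rho\,\cdot)$ with $\rho$ small are therefore precompact in $C^0(\p B_1)$. Every limit as $\rho\to0$ is orthogonal to all spherical harmonics and so vanishes. Hence $z(x)\to0$ as $x\to0$. \qed

\subsection{Proof of Theorem \ref{t4}}
We bring the equation into the form \eqref{sys}; for $n=2k$ this was done in \cite{dLG}. Let $P(x)$ be the orthogonal projection onto $T_{u(x)}N$ and let $Q=\mathrm{id}-P$. Then $Q\nabla u=0$, and the chain rule gives $[\nabla^jP]_j\le C\ep_0$ for $1\le j\le k$. The Euler--Lagrange equation $\langle\Delta^ku,P\vp\rangle=0$ can be written as
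\[
\langle\Delta^ku,\vp\rangle=-\langle\nabla u,\nabla\Delta^{k-1}(Q\vp)\rangle .
\]
We expand the right hand side. The term in which all derivatives fall on $\vp$ vanishes. The terms containing $\p^\alpha\vp$ with $1\le|\alpha|\le2k-2$ give potentials $V_\alpha$ which are small in $\M^{|\alpha|+1-k}$.

The remaining potential is $-\nabla\Delta^{k-1}Q$. Its components are sums of terms $\p^\gamma g$, where $|\gamma|=k-1$ and $-g$ is a $k$-th derivative of $Q$. We decompose
\[
g=(gP-Pg)+hQ+PgP,\qquad h=g+Pg .
\]
Since $g$ is symmetric, the first summand is antisymmetric. It contributes to $\Omega$.

For the second summand we use the Leibniz rule in the form
\[
\p^\gamma(hQ)=(\p^\gamma h)Q+\sum_{\gamma'<\gamma}c_{\gamma'}\p^{\gamma'}(h\,\p^{\gamma-\gamma'}Q).
\]
The first term on the right annihilates $\nabla u$. The function $h\,\p^{\gamma-\gamma'}Q$ is small in $\M\cdot\M^{|\gamma'|+1}$, and hence in $\K_{|\gamma'|+1}$.

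It remains to show that $\nabla(PgP)$ is small in $\K_{k-1}$. Differentiate $PQ=0$ $k$ times and multiply by $P$ from the right. This expresses $PgP$ as a sum of terms $\nabla^iP\,\nabla^{k-i}Q\,P$ with $1\le i\le k-1$. Therefore $|\nabla(PgP)|$ is bounded by products of two kinds.

Products of the first kind have the form $G|\nabla P|$ with $G\in\M$, and \eqref{incl} applies to them. Those of the second kind are $|\nabla^iP||\nabla^jP|$ with $2\le i,j\le k-1$ and $i+j=k+1$. Their norm $[\,\cdot\,]_{k+1}$ is small by H\"older's inequality. For $H\in\HH_{k-1}$, the estimates \eqref{H}, \eqref{olsen} and \eqref{rep} give
\[
\big[\,|\nabla^iP||\nabla^jP|H\big]_{2k}\le\big\|H^{\frac{k-i}{k-1}}\nabla^iP\big\|_\M\big\|H^{\frac{k-j}{k-1}}\nabla^jP\big\|_\M\le C\ep_0^2 .
\]
Thus Theorem~\ref{t2} applies. \qed

\section{Proof of Theorem \ref{t5}}
In this section $k=1$ and $n\ge3$. The maximum principle is replaced by the Coulomb gauge of Rivi\`ere and Struwe \cite[Lemma 3.1]{RS}. If $\|\Omega\|_\M\le\ep$ is small, it provides $P\in W^{1,2}_{loc}(\R^n,SO(m))$ such that
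\begin{equation}\label{gauge}
\Xi=P^T\nabla P+P^T\Omega P,\qquad\dv\Xi=0,\qquad\|\nabla P\|_\M+\|\Xi\|_\M\le C\ep .
\end{equation}
The statement in \cite{RS} is for a ball. The version on $\R^n$ follows by scale invariance and weak compactness, letting the radius tend to infinity.

\begin{lemma}\label{adj1}
Let $\Omega$ be antisymmetric and supported in $\overline{B_1}$, with $\|\Omega\|_\M\le\ep$ small. For every $Y\in C_c^\infty(B_1,\R^m\otimes\R^n)$ there is $\vp\in D^{1,2}$ such that
\[
\dv(\nabla\vp+\Omega\vp-Y)=0,\qquad\|\nabla\vp\|_2+\|\vp\|_*\le C\|\nabla Y\|_2 .
\]
\end{lemma}

\begin{proof}
By the approximation used in Lemma~\ref{schr}, we may assume $\Omega\in C_c^\infty(\R^n)$. Then $\vp\mapsto\Delta^{-1}\dv(\Omega\vp)$ is compact on $D^{1,2}$. By the Fredholm alternative it suffices to prove the estimate for a given solution. Such a solution is smooth and is $O(|x|^{2-n})$ at infinity, so $\|\vp\|_*<\infty$.

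Put $E=\nabla\vp+\Omega\vp-Y$ and $\psi=P^T\vp$. Testing the equation with $\vp$ and using \eqref{gauge}, we get
\begin{equation}\label{E}
\|\nabla\vp\|_2+\|E\|_2+\|\nabla\psi\|_2\le C(\|Y\|_2+\ep\|\vp\|_*).
\end{equation}
We have $\nabla\psi=-\Xi\psi+P^TE+P^TY$. Moreover $\psi=\nabla\Gamma_1*\nabla\psi$, where $\Gamma_1$ is the fundamental solution of $\Delta$. The fields $\Xi$ and $E$ are divergence free, so Lemma~\ref{divcurl} gives
\[
|\vp|=|\psi|\le CI_{3/2}\big(|\Xi|\,I_{1/2}|\nabla\psi|+|E|\,I_{1/2}|\nabla P|\big)+CI_1|Y| .
\]
Since $Y$ is supported in $B_1$, we have $|Y|\le CI_{1/2}|\nabla Y|$, and hence $I_1|Y|\le CI_{3/2}|\nabla Y|$. Lemma~\ref{wente} with $b=\frac12$ now yields
\[
\|\vp\|_*\le C\ep(\|\nabla\psi\|_2+\|E\|_2)+C\|\nabla Y\|_2 .
\]
Together with \eqref{E}, this proves the estimate for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
The weak form of \eqref{second} is $\int\nabla u\cdot(\nabla\vp+\Omega\vp)=\int f\cdot\vp$. As in \eqref{moll}, it extends to all $\vp\in W^{1,2}$ with compact support in $B_1$ and $\|\vp\|_*<\infty$.

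Let $\chi$, $\theta$ and $\Phi$ be as in Section~\ref{main}. Take $Y\in C_c^\infty(B_\theta)$ with $\|\nabla Y\|_2=1$, and let $\vp$ be given by Lemma~\ref{adj1}. We test the equation for $\vp$ with $\chi u$ and the equation for $u$ with $\chi\vp$. Subtracting, we find
\[
\int\nabla u\cdot Y=\int u\cdot\big(2\nabla\chi\cdot\nabla\vp+\Delta\chi\,\vp+\nabla\chi\cdot\Omega\vp\big)+\int\chi f\cdot\vp .
\]
The map $\vp_0=\nabla\Gamma_1*Y$ satisfies $\|\nabla(\vp-\vp_0)\|_2\le\|\Omega\vp\|_2\le C\ep_0$. Outside $B_{1/2}$ it satisfies $|\vp_0|+|\nabla\vp_0|\le C\|Y\|_{L^1}\le C\theta^{1+n/2}$.

By Ne\v cas' inequality, $\|u-u_{B_\theta}\|_{L^2(B_\theta)}\le C\sup_Y\int\nabla u\cdot Y$, where $u_{B_\theta}$ is the mean value. The constant is independent of $\theta$ by scaling. Applying all this to $u-u_{B_1}$, we obtain
\[
\theta^{-n/2}\|u-u_{B_\theta}\|_{L^2(B_\theta)}\le C(\theta+\ep_0\theta^{-n/2})\|u-u_{B_1}\|_{L^2(B_1)}+C\theta^{-n/2}\Phi .
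\]
We rescale and iterate as in Section~\ref{main}, and Campanato's theorem gives the H\"older estimate. For a bounded solution, the test function $\chi^2u$ gives \eqref{cacc} with $k=1$. After rescaling, this yields the bound for $\nabla u$ in \eqref{est}.
\end{proof}

\appendix
\section{Appendix}
Here we prove the potential estimates used in Sections 2 and 3. They depend only on Section~\ref{morrey}. Throughout, $k\ge1$, $n\ge2k$, and $b$ is a real number with $0<b<k$.

\begin{lemma}\label{key}
Let $h\ge0$ be measurable. Suppose that $\int\psi hH\le\Lambda\|\psi\|_*$ for all $\psi\ge0$ and all $H\in\HH_b$. Then $\|I_{2k-b}h\|_*\le C\Lambda$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $h$ is bounded and has compact support. Put $t=2k-b$ and $\psi=I_th$. Then $\psi$ is bounded by a multiple of $(1+|x|)^{t-n}$. Since $2(t-n)+n-2k<0$, summation over dyadic annuli shows that $\|\psi\|_*<\infty$.

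We use a known pointwise inequality, see Verbitsky and Wheeden \cite{VW}. If $|x-y|\le|x-z|$, then $|y-z|\le2|x-z|$. By symmetry in $y$ and $z$,
\[
\psi(x)^2\le2\iint_{|x-y|\le|x-z|}\frac{h(y)h(z)}{|x-y|^{n-t}|x-z|^{n-t}}\,dz\,dy\le C\,I_t(h\psi)(x).
\]
For $\|G\|_\M\le1$, Fubini's theorem and the hypothesis give
\[
\int G^2\psi^2\le C\int\psi h\,I_t(G^2)\le C\Lambda\|\psi\|_* .
\]
We take the supremum over $G$ and divide by $\|\psi\|_*$.
\end{proof}

The next lemma takes the place of Wente's inequality.

\begin{lemma}\label{wente}
For nonnegative $g\in L^2(\R^n)$ and $G\in\M$,
\[
\|I_{2k-b}(g\,I_bG)\|_*+\|I_{2k-b}(G\,I_bg)\|_*\le C\|G\|_\M\|g\|_2 .
\]
In particular, $\|I_{2k-b}g\|_*\le C\|g\|_2$ if $g$ is supported in $\overline{B_1}$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ and $H\in\HH_b$. By \eqref{H}, $\|H\|_{p,b}\le C$ for some $p\in(2,2k/b)$. Hence \eqref{olsen} and \eqref{FP} give
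\begin{align*}
\int\psi g\,(I_bG)H&\le\|g\|_2\|\psi\|_*\|H\,I_bG\|_\M\le C\|g\|_2\|G\|_\M\|\psi\|_*,\\
\int\psi G\,(I_bg)H&\le\|G\psi\|_2\|H\,I_bg\|_2\le C\|g\|_2\|G\|_\M\|\psi\|_* .
\end{align*}
Now apply Lemma~\ref{key}. The last assertion follows by taking $G=1_{B_1}$.
\end{proof}

The last lemma is needed only for $k=1$. Pointwise bounds of a similar kind appear in Schikorra's work on commutators \cite{Sc}.

\begin{lemma}\label{divcurl}
Let $n\ge3$, $v\in W^{1,2}_{loc}(\R^n)$ and $E\in L^2_{loc}(\R^n,\R^n)$. Suppose that $\dv E=0$ and $vE\in L^2(\R^n)$. Then, almost everywhere,
\[
\Big|\int\nabla\Gamma_1(x-y)\cdot E(y)v(y)\,dy\Big|\le C\,I_{3/2}\big(|E|\,I_{1/2}|\nabla v|\big)(x).
\]
\end{lemma}

\begin{proof}
Fix $x$ with $I_1|vE|(x)<\infty$. Using a dyadic partition of unity, write $\Gamma_1=\sum_{j\in\mathbb Z}\Gamma^j$, where $\Gamma^j$ is smooth, is supported in $\{2^{j-1}\le|z|\le2^{j+1}\}$, and satisfies $|\nabla\Gamma^j|\le C2^{j(1-n)}$.

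Since $\dv E=0$, we may subtract from $v$ its mean value $v_j$ over $B_{2^{j+1}}(x)$ in the integral containing $\nabla\Gamma^j$. On this ball,
\[
|v-v_j|\le CI_1\big(1_{B_{2^{j+1}}(x)}|\nabla v|\big)\le C2^{j/2}I_{1/2}|\nabla v| .
\]
It remains to sum over $j$, using $\sum_j2^{j/2}|\nabla\Gamma^j(z)|\le C|z|^{3/2-n}$.
\end{proof}

\end{document}
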